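\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\del}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Isothermic constrained Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

M\"obius geometry has two classical integrable surface classes, the
isothermic surfaces and the Willmore surfaces. Neither definition
refers to a metric on the ambient space, and yet a surface belonging
to both classes selects one: Thomsen \cite{Tho} proved that an
isothermic Willmore surface in $S^3$ is minimal in some space form.
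If the Willmore energy is varied within a fixed conformal class one
obtains the larger class of constrained Willmore surfaces. Surfaces
of constant mean curvature in $3$-dimensional space forms are both
isothermic and constrained Willmore, and it is natural to ask which
other surfaces are.

There are several partial answers. Richter \cite{Ric} showed that
there are no others among tori in $S^3$ with a global isothermic
coordinate. Burstall, Pedit and Pinkall \cite[Theorem~3.4]{BPP}
extended Thomsen's theorem to $S^n$: an isothermic Willmore surface is
minimal in a $3$-dimensional space form, or it lies in $S^4$ and is
given by an ordinary differential equation. They left the local
constrained problem open, even in $S^3$. An example of Burstall,
recorded in \cite{BohPetPin}, shows that it does have further
solutions. In another direction, Wang \cite{Wan} replaced the
isothermic condition by the weaker one that the normal bundle is flat.
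He proved that such Willmore surfaces lie in $S^6$, and that they are
minimal in $\R^3$ if they are spheres. He asked whether any of them is
full in $S^5$ or $S^6$, and whether there are isothermic Willmore tori
which are full in $S^4$.

In this paper we determine the isothermic constrained Willmore
surfaces in every codimension, both locally and in the compact case,
and we answer both of Wang's questions. We use the invariants of
\cite{BPP}, the Hopf differential $\kappa$ and the Schwarzian $c$. In
an isothermic coordinate $z$ the former is a real vector and the
equations are
\[
\kappa_{zz}+\tfrac c2\kappa=(\Re q)\,\kappa\,,\qquad
c_{\bar z}=4\<\kappa,\kappa\>_z\,.
\]
The Lagrange multiplier $q$ is an unknown holomorphic function.
Willmore surfaces have $q=0$, and in Richter's theorem $q$ is constant
by compactness. The main point of the local theory is that the
equations themselves force $q$ to be a polynomial of degree at most
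two. Apart from the constant mean curvature surfaces, the solutions
form four families with finitely many parameters
(Theorem~\ref{thm:local}). Two are governed by the second and third
Painlev\'e equations and two are elementary. One of the elementary
families is full in $S^5$, so the bound on the codimension differs
from the one for Willmore surfaces.

We then turn to compact surfaces, assuming only that they are
isothermic on some open set. We prove (Theorem~\ref{thm:compact}) that
\emph{a compact isothermic constrained Willmore surface in $S^n$, of
any genus, either has constant mean curvature in a $3$-dimensional
space form, or is a torus of revolution in $S^4$ over a closed
non-planar elastic curve in hyperbolic $3$-space.} Such tori exist,
but none of them is Willmore. Thus Richter's theorem holds in every
genus, and for compact surfaces Thomsen's theorem holds in every
codimension. In particular, no isothermic Willmore torus is full in
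$S^4$.

In the last section we drop the isothermic hypothesis. We show
(Theorem~\ref{thm:flat}) that \emph{a constrained Willmore surface
with flat normal bundle lies in $S^4$, unless it belongs to the
elementary family in $S^5$}. Hence every Willmore surface with flat
normal bundle lies in $S^4$. The argument is of a different kind and
rests on the projective duality of plane curves.

Some of our tools are borrowed. The use of a Wronskian of $\kappa$ to
define a new coordinate comes from the proof of
\cite[Theorem~3.4]{BPP}. Our treatment of codimension one is modelled
on the classical reduction of Bonnet surfaces to an ordinary
differential equation, see \cite{BobEit}. Elastic curves are
integrated by the Killing field method of Langer and Singer
\cite{LanSinA,LanSinB}.

\section{Constrained Willmore surfaces and Schwarzians}

\subsection{The integrability equations}
We recall what we need from \cite[Section~3]{BPP}. Throughout, $M$ is
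a connected Riemann surface and $f:M\to S^n$, $n\ge3$, is a smooth
conformal immersion. We regard $S^n$ as the space of null lines in
$\R^{n+1,1}$ and extend all inner products complex bilinearly. A
holomorphic coordinate $z$ determines a lift $\psi$ of $f$ to the
forward light cone with $|d\psi|^2=|dz|^2$. Let $V$ be the bundle
spanned by $\psi$, $d\psi$ and $\psi_{z\bar z}$, let $D$ be the
connection on the normal bundle $V^\perp$, and let $\hat\psi$ be the
null section of $V$ with $\<\psi,\hat\psi\>=-1$ and
$\<d\psi,\hat\psi\>=0$. Then, for sections $\xi$ of $V^\perp$,
\begin{equation}\label{eq:frame}
\begin{aligned}
\psi_{zz}&=-\tfrac c2\psi+\kappa\,,&
\hat\psi_z&=-2g\psi_z-c\psi_{\bar z}+2D_{\bar z}\kappa\,,\\
\psi_{z\bar z}&=-g\psi+\tfrac12\hat\psi\,,\quad&
\xi_z&=D_z\xi+2\<\xi,D_{\bar z}\kappa\>\psi-2\<\xi,\kappa\>\psi_{\bar z}\,.
\end{aligned}
\end{equation}
Here $\kappa$ is a section of $V^\perp\otimes\C$ and
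$g=\<\kappa,\bar\kappa\>$. The integrability conditions are the Gauss,
Codazzi and Ricci equations
\begin{gather*}
\tfrac12c_{\bar z}=3\<D_z\bar\kappa,\kappa\>+\<\bar\kappa,D_z\kappa\>\,,\qquad
\Im(D_{\bar z}D_{\bar z}\kappa+\tfrac12\bar c\kappa)=0\,,\\
[D_{\bar z},D_z]\xi=2\<\xi,\kappa\>\bar\kappa-2\<\xi,\bar\kappa\>\kappa\,.
\end{gather*}
On a simply connected domain every solution of these comes from an
immersion, which is unique up to M\"obius transformations.

The immersion is \emph{constrained Willmore} if there is a holomorphic
quadratic differential $Q=q\,dz^2$ on $M$, a \emph{multiplier}, with
\begin{equation}\label{eq:EL}
D_{\bar z}D_{\bar z}\kappa+\tfrac12\bar c\kappa=\Re(\bar q\kappa)\,.
\end{equation}
It is \emph{Willmore} if one can take $Q=0$. See \cite{BPP,BohPetPin}
for the variational meaning of this equation.

Such an immersion is real analytic. Indeed, after stereographic
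projection to $\R^n$, equation \eqref{eq:EL} expresses the normal part
of $f_{zz\bar z\bar z}$ as an analytic function of $z$ and the $3$-jet
of $f$. Differentiating $\<f_{z\bar z},f_z\>=0$ twice does the same
for the tangential part. Smooth solutions of analytic elliptic systems
are analytic \cite{Mor}.

\subsection{Flat normal bundles}\label{subsec:flat}
Let $f$ be constrained Willmore, not totally umbilic, and with flat
normal bundle. Over a disc we trivialize $V^\perp$ by parallel
sections and write $D$ as an ordinary derivative. Let
$W\subset\R^{n-2}$ be the span of the values of $\Re\kappa$ and
$\Im\kappa$, and put $r=\dim W$. A constant vector orthogonal to
$\psi$ is a parallel section of $V^\perp$, and by \eqref{eq:frame} a
parallel section is constant exactly when it is orthogonal to $W$.
Thus $f$ is full in a sphere of dimension $r+2$. By analyticity this
holds on all of $M$. We write $\kappa=(\kappa_1,\dots,\kappa_r)$ in an
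orthonormal basis of $W$.

Away from umbilics the Ricci equation says that $\kappa=E\bar\kappa$
for a function $E$ with $|E|=1$. In terms of
\begin{equation}\label{eq:rho}
\rho=\tfrac12(q+\bar qE-c)
\end{equation}
equation \eqref{eq:EL} and the Gauss equation become
\begin{equation}\label{eq:flat}
\bar\kappa_{zz}=\rho\bar\kappa\,,\qquad
\rho_{\bar z}=\tfrac12(\bar qE)_{\bar z}-2g_z+gE_z/E\,.
\end{equation}
By the first of these the Wronskians
\begin{equation}\label{eq:wronski}
p_{ij}=\kappa_i(\kappa_j)_{\bar z}-\kappa_j(\kappa_i)_{\bar z}
\end{equation}
are holomorphic. For $i\neq j$ they do not vanish identically, because
$\kappa_j/\kappa_i$ is real and not constant.

In another coordinate $w$, with $dz=p\,dw$, the invariants are
$\tilde\kappa=\kappa p^2/|p|$ and $\tilde c=p^2c+S_w(z)$, where $S$
denotes the classical Schwarzian derivative. Hence
\begin{equation}\label{eq:change}
\tilde E=Ep^2/\bar p^2\,,\qquad
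\tilde\rho=p^2\rho-\tfrac12S_w(z)\,,\qquad
(\bar\kappa/|p|)_{ww}=\tilde\rho\,\bar\kappa/|p|\,.
\end{equation}

\subsection{Isothermic surfaces and constant mean curvature}
\label{subsec:cmc}
A coordinate is \emph{isothermic} if $\kappa$ is real in it. We call a
constrained Willmore surface \emph{isothermic} if it has such a
coordinate on some non-empty open set. Its normal bundle is then flat,
by the Ricci equation and analyticity. Conversely, by
\eqref{eq:change}, a surface with flat normal bundle is isothermic as
soon as $\arg E$ is harmonic on an open set. In an isothermic
coordinate \eqref{eq:flat} reads
\begin{subequations}\label{eq:iso}
\begin{gather}
\kappa_{zz}=\rho\kappa\,,\label{eq:isoA}\\
\rho_{\bar z}=\tfrac12\overline{q_z}-2g_z\,.\label{eq:isoB}
\end{gather}
\end{subequations}
Every solution of \eqref{eq:iso} with $\kappa$ real and $q$
holomorphic defines an isothermic constrained Willmore surface, with
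Schwarzian $c=2\Re q-2\rho$.

Let $f:M\to S^3$ have unit normal $N\in\Gamma(V^\perp)$. We say that
$f$ has \emph{constant mean curvature $H$ in a space form} if there is
a vector $v_0\in\R^{4,1}$ with $\<\psi,v_0\>\not\equiv0$ and
$\<N,v_0\>=-H$. The space form is the section $\<v,v_0\>=-1$ of the
light cone. As in the theorems of Thomsen and Richter, the surface may
meet its boundary at infinity; see \cite{BabBob} for examples.

We quote from \cite[Section~3.4]{BPP} that if $r=1$, $\kappa$ is real
and $\Re q=H$ is constant, then
\[
v_0=2(\kappa^3+\kappa_{z\bar z})\psi-2\kappa_{\bar z}\psi_z
-2\kappa_z\psi_{\bar z}+\kappa\hat\psi-HN
\]
is constant, so that $f$ has constant mean curvature $H$. By
analyticity the relation $\<N,v_0\>=-H$ then holds on all of $M$.
Conversely, a constant mean curvature surface which is not totally
umbilic has constant $\Re q$ in its isothermic coordinates.

\section{The local classification}

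\subsection{Five families of solutions}\label{subsec:families}
We first solve \eqref{eq:iso} when $\kappa\not\equiv0$ depends on one
variable. Suppose that $\kappa=k(s)$ with $s=\Re(\omega z)$ and
$|\omega|=1$. Then \eqref{eq:isoA} says that $k''=Uk$ and
$\rho=\omega^2U/4$ for a real function $U(s)$, and \eqref{eq:isoB}
becomes
\[
4\omega q_z=U'+8g'\,.
\]
Suppose instead that $\kappa=k(\tau)$ with $\tau=|z|^2$. Then $k''=Uk$
and $\rho=\bar z^2U$ for a real function $U(\tau)$, and
\eqref{eq:isoB} becomes
\[
q_z/(2z)=\tau U'+2U+2g'\,.
\]
In both displays the left side is holomorphic and the right side is
real, so they equal a real constant $b$. This gives the second and
third entries of the following list, in which $z=x+iy$ and $q_0\in\C$.

\begin{enumerate}
\item[(I)] $r=1$ and $q$ is constant. These are the surfaces of
constant mean curvature in a space form.

\item[(II)] $r\le2$ and $\kappa=k(s)$, $s=\Re(\omega z)$, where
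$|\omega|=1$, $a,b\in\R$ and
\[
k''=Uk\,,\quad U=a+bs-8|k|^2\,,\quad\rho=\tfrac14\omega^2U\,,\quad
q=q_0+\tfrac14b\bar\omega z\,.
\]

\item[(III)] $r\le2$ and $\kappa=k(\tau)$, $\tau=|z|^2$, where
$b\in\R$ and
\[
k''=Uk\,,\quad\tau U'+2U=b-2(|k|^2)'\,,\quad\rho=\bar z^2U\,,\quad
q=q_0+bz^2\,.
\]

\item[(IV)] $r=2$ and, with $\beta>0$, $\lambda\in\C\setminus\{0\}$
and $\varphi=\Re(\lambda\log z)$,
\[
\kappa=\beta|z|(\cos\varphi,\sin\varphi)\,,\quad
\rho=-\frac{1+\lambda^2}{4z^2}\,,\quad q=q_0+2\beta^2z^2\,.
\]

\item[(V)] $r=3$ and, with $\beta,\beta_0>0$,
\[
\kappa=(\beta x,\beta y,\beta_0)\,,\quad\rho=0\,,\quad
q=q_0+2\beta^2z^2\,.
\]
\end{enumerate}
The last two entries solve \eqref{eq:iso} by inspection. The families
overlap; for instance (II) with $r=1$ and $b=0$ is contained in (I).
Since $\Re q$ is determined by the surface, a solution with
non-constant $q$ is neither Willmore nor of constant mean curvature.
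Burstall's example in \cite{BohPetPin} is of type (II), with $r=1$ and
$\omega=1$.

\subsection{Completeness of the list}

\begin{theorem}\label{thm:local}
Let $f$ be a constrained Willmore surface in $S^n$ which is not
totally umbilic, and let $z$ be an isothermic coordinate on a disc.
After a translation of $z$ and a choice of orthonormal basis of $W$,
the invariants of $f$ locally have one of the forms
\textup{(I)--(V)}, the point $z=0$ being excepted in \textup{(III)}
and \textup{(IV)}. All of these occur. In particular, $f$ lies in a
$5$-sphere and $q$ is a polynomial in $z$ of degree at most two.
\end{theorem}

For $q=0$ only the minimal surfaces and the cases $b=0$ of (II) and
(III) remain, which is \cite[Theorem~3.4]{BPP}.

\begin{proof}
The formulas (IV) and (V), and the invariance of $\kappa$ under an
infinitesimal translation or rotation, persist under analytic
continuation. We may therefore pass to smaller discs at will.

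We shall use auxiliary coordinates $w=s+it$ with $dz=p\,dw$. Put
$\ell=p_w/p=p_z$, so that
\begin{equation}\label{eq:logp}
(\log|p|)_t=-\Im\ell\,.
\end{equation}
If $\ell$ is real, then it is constant and $|p|$ is a function of $s$.
After a translation either $p$ is constant or $p=\ell z$, and the
level sets of $s$ are parallel lines or circles about $z=0$. By
Section~\ref{subsec:families} we obtain:
\begin{itemize}
\item[$(*)$] If $\ell$ is real and $\kappa$ is a function of $s$, then
$f$ is of type (II) or (III).
\end{itemize}

\emph{Case 1: $r=1$.} We may assume that $q$ is not constant, and that
$\kappa$ and $p=q_z$ have no zeros. The real function
\[
F=\kappa\kappa_{z\bar z}-\kappa_z\kappa_{\bar z}+\kappa^4
=\tfrac12g(\log g)_{z\bar z}+g^2
\]
satisfies, by \eqref{eq:iso},
\[
F_z=\kappa(\rho\kappa)_{\bar z}-\rho\kappa\kappa_{\bar z}+2gg_z
=\tfrac12g\bar p\,.
\]
Thus $F_w=\frac12g|p|^2$ is real, so $F=F(s)$ and $F'=g|p|^2>0$. We
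insert $g=F'/|p|^2$ into the definition of $F$. As $\log|p|$ is
harmonic, this gives
\[
|p|^4F=\tfrac18F'(\log F')''+(F')^2\,.
\]
Since $F\not\equiv0$, it follows that $|p|$ is a function of $s$, and
then so is $\kappa$. By \eqref{eq:logp} $\ell$ is real, and $(*)$
applies.

\emph{Case 2: $r\ge2$ and $\rho_{\bar z}\not\equiv0$.} We may assume
that $\rho_{\bar z}$ and the Wronskian $p=p_{12}$ have no zeros. By
\eqref{eq:change} the real vector $k=\kappa/|p|$ satisfies
\[
k_{ww}=\tilde\rho k\,,\qquad k_1(k_2)_{\bar w}-k_2(k_1)_{\bar w}=1\,.
\]
Write $(k_1,k_2)=R(\cos\varphi,\sin\varphi)$. The second equation
reads $R^2\varphi_{\bar w}=1$, so $\varphi$ and $R$ depend only on
$s$. By the first, $\tilde\rho$ is a real function of $s$. Moreover
\begin{equation}\label{eq:rhoprime}
\tfrac12\tilde\rho'=\tilde\rho_{\bar w}=p^2\bar p\,\rho_{\bar z}\neq0\,.
\end{equation}
Now $k_{st}=0$ and $k_{ss}-k_{tt}=4\tilde\rho k$. Applying
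$\del_s\del_t$ to the last equation gives $\tilde\rho'k_t=0$. Hence
$k=k(s)$ solves $k''=4\tilde\rho k$, and $r=2$. The function
$G=|k|^2=R^2$ is not constant, since otherwise $\varphi'$ and
$\tilde\rho$ would be. We may assume $G'\neq0$.

By $(*)$ it remains to show that $\eta=\Im\ell$ vanishes. Suppose it
does not, and pass to a disc on which $\eta\ne0$. Put $m=q_z/(4p)$.
Inserting \eqref{eq:isoB} and $g=|p|^2G$ into \eqref{eq:rhoprime}
gives
\begin{equation}\label{eq:B}
B:=\bar m-\ell G-\tfrac12G'=\frac{\tilde\rho'}{4|p|^4}\,.
\end{equation}
So $B$ is real and non-zero, and $\Im m=-G\eta$. Both $\eta$ and
$G\eta$ are therefore harmonic, whence
\[
G''\eta+2G'\eta_s=0\,.
\]
The Cauchy--Riemann equations give $(\Re m)_t=(G\eta)_s$ and
$(\Re\ell)_t=-\eta_s$, so that
\[
B_t=G'\eta+2G\eta_s=\eta\,(G'-GG''/G')\,.
\]
On the other hand, \eqref{eq:logp} and the right side of \eqref{eq:B}
give $B_t=4\eta B$. Comparing the two, $B$ is a function of $s$ alone.
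Then $4\eta B=B_t=0$, a contradiction.

\emph{Case 3: $r\ge2$ and $\rho$ is holomorphic.} By \eqref{eq:isoB}
we have $g_{zz}=0$. Since $g$ is real,
\[
g=g_2|z|^2+g_1z+\bar g_1\bar z+g_0
\]
with constant coefficients. From \eqref{eq:isoA} we also get
$0=g_{zzz}=4\rho g_z+2\rho_zg$.

Assume first that $\rho\not\equiv0$. Then $g_z/g$ is holomorphic,
which means $g_0g_2=|g_1|^2$. After a translation, $g=\beta^2|p|^2$
with $p=1$ or $p=z$, and $p^2\rho$ is constant. In the corresponding
coordinate, $w=z$ or $w=\log z$, the vector $k=\kappa/|p|$ has
constant length $\beta$, and by \eqref{eq:change}
\[
k_{ww}=-\tfrac14\lambda^2k
\]
for some $\lambda\in\C$. If $\lambda=0$, then $k$ is a polynomial in
$s,t$ of constant length, hence constant, contrary to $r\geq 2$. So
we can write $\lambda w=\varphi+i\sigma$ and obtain
$k_{\varphi\sigma}=0$, $k_{\varphi\varphi}-k_{\sigma\sigma}=-k$. The
solutions are
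\[
k=v_1\cos\varphi+v_2\sin\varphi+v_3e^{\sigma}+v_4e^{-\sigma}\,.
\]
The length of this expression is constant for all $(\varphi,\sigma)$,
so $v_3=v_4=0$ and $v_1,v_2$ are orthogonal of length $\beta$. For
$p=1$ the surface is of type (II). For $p=z$ it is of type (IV), with
$\rho$ and $q$ determined by \eqref{eq:iso}.

Finally, if $\rho=0$, then $\kappa=v_1x+v_2y+v_3+v_4|z|^2$. The form
of $g$ forces $v_4=0$, $v_1\perp v_2$ and $|v_1|=|v_2|=\beta$, and
$\beta>0$ because $r\ge2$. A translation makes $v_3$ orthogonal to
$v_1$ and $v_2$. This is (V) if $v_3\neq0$, and (IV) with $\lambda=-i$
if $v_3=0$.
\end{proof}

\subsection{Painlev\'e equations}
We identify the equations in (II) and (III), although this is not
needed later. In both cases $j=\det(k,k')$ is constant, with $j=0$ if
$r=1$, and
\begin{equation}\label{eq:g}
2gg''=(g')^2+4j^2+4Ug^2\,.
\end{equation}
In (II) the case $b=0$ is the equation of elastic curves. For $b\ne0$
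and $r=1$ the equation for $k$ is, up to complex affine changes of the
variables, the homogeneous second Painlev\'e equation. For $b\neq0$
and $r=2$, equation \eqref{eq:g} is in the same sense number XXXIV in
\cite{Inc}, which is solved by second Painlev\'e transcendents.

In (III) put $\sigma=\frac12\tau^2U+\tau g-\frac14b\tau^2$. Then
$\sigma'=g$, and differentiation shows that
\[
C=\tfrac12g'+\tau(Ug-|k'|^2)+g^2-b\sigma
\]
is constant. We eliminate $U$ and $|k'|^2=((g')^2+4j^2)/(4g)$. With a
dot for the derivative in $T=\tau^2$, the result is
\[
4T^2\ddot\sigma^2+2\dot\sigma(4\dot\sigma-b)(T\dot\sigma-\sigma)
=\dot\sigma^2-2C\dot\sigma-j^2\,.
\]
Up to affine changes this is the $\sigma$-form of the third Painlev\'e
equation \cite{Oka}, or a degeneration of it when $b=0$.

\section{Compact surfaces}

\subsection{Tori of revolution in the $4$-sphere}\label{subsec:tori}
Let $\gamma(s)$ be a unit speed curve in $H^3\subset\R^{3,1}$ with
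curvature vector $K=\gamma''-\gamma$ and normal connection $\nabla$,
and put $u=|K|^2$. The surface of revolution over $\gamma$ is given by
\begin{equation}\label{eq:rev}
\psi=(\gamma(s),\cos t,\sin t)\in\R^{3,1}\oplus\R^2\,,\qquad z=s+it\,.
\end{equation}
The map $\xi\mapsto\xi+\frac12\<\xi,K\>\psi$ identifies the normal
bundle of $\gamma$ with $V^\perp$ and $\nabla$ with $D$. From
$\psi_{zz}=\frac14(\psi+K)$ we read off
\[
\kappa=\tfrac14K\,,\qquad c=\tfrac14u-\tfrac12\,,
\]
so $z$ is isothermic. The curve is \emph{elastic} if
\begin{equation}\label{eq:elastic}
\nabla^2K=(a-\tfrac12u)K
\end{equation}
for a constant $a$. In this case \eqref{eq:EL} holds with $q=(a-1)/4$.
We call an elastic curve \emph{non-planar} if the constant
$j=\det(K,\nabla K)$ is not zero. The surface is then full in $S^4$,
and it is Willmore exactly when $a=1$.

The next lemma is proved by the method of \cite{LanSinA,LanSinB}.
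Explicit formulas for these curves can be found in \cite{Kaw}.

\begin{lemma}\label{lem:closed}
There are closed non-planar elastic curves in $H^3$. None of them has
$a=1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a non-planar elastic curve. Put $u_0=2a-2$ and
$\alpha=(u-u_0)/2$. By \eqref{eq:elastic} the bivector
\[
\Omega=\gamma\wedge(\alpha\gamma'+\nabla K)-\gamma'\wedge K
\]
is constant. In a suitable orthonormal basis of $\R^{3,1}$ it equals
$\mu\,e_1\wedge e_2+\nu\,e_0\wedge e_3$ with $\mu,\nu>0$. Computing
$\<\Omega,\Omega\>$ and $\Omega\wedge\Omega$ we find
\begin{equation}\label{eq:munu}
\mu^2-\nu^2=u-\alpha^2-|\nabla K|^2\,,\qquad\mu\nu=|j|\,.
\end{equation}
Since $(u')^2=4(u|\nabla K|^2-j^2)$, this gives
\[
(u')^2=P(u):=4(u-\mu^2)(u+\nu^2)-u(u-u_0)^2\,.
\]
Take cylindrical coordinates adapted to this basis: the distance $d$
from the axis, the angle $\theta$ and the height $h$. Then
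$|\del_\theta|=\sinh d$ and $|\del_h|=\cosh d$. With suitable
orientations of $\theta$ and $h$, evaluating the Killing fields of
$\Omega$ and of its Hodge dual along $\gamma$ gives
\[
\mu\del_\theta+\nu\del_h=\alpha\gamma'+\nabla K\,,\qquad
\mu\del_h-\nu\del_\theta=\pm\gamma'\times K\,.
\]
The length of the second field yields
$(\mu^2+\nu^2)\sinh^2d=u-\mu^2$. Taking inner products of both with
$\gamma'$ we obtain
\[
h'=\frac\nu2\,\frac{u-u_0}{u+\nu^2}\,,\qquad
\theta'=\frac\mu2\,\frac{u-u_0}{u-\mu^2}\,,
\]
the latter away from the axis. If $a=1$, then $u_0=0$ and $h'>0$, so
$\gamma$ is not closed.

To find closed curves take $\nu=1$ and $u_0=\beta\mu^2$, where
$2\le\beta\le4$ and $\mu$ is large. By \eqref{eq:munu} these values
are realized by initial data with $u=u_0$, $|\nabla K|^2=u_0-\mu^2+1$
and $j=\mu$. Such data exist because $P(u_0)>0$. The signs of $P$ at
$-1,0,\mu^2,u_0$ show that its roots satisfy
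\[
-1<-\epsilon<0<\mu^2<u_-<u_0<u_+\,.
\]
So $u$ oscillates between $u_-$ and $u_+$, and we can write
$u=u_1+R\cos\varphi$ with $ds=d\varphi/\sqrt{u+\epsilon}$. From
$\epsilon u_-u_+=4\mu^2$ and the other coefficients of $P$ we get,
uniformly in $\beta$,
\[
\epsilon=O(\mu^{-2})\,,\qquad u_1=u_0+2+\tfrac12\epsilon\,,\qquad
R^2=4(\beta-1)\mu^2+O(1)\,.
\]
Let $\delta h$ and $\delta\theta$ be the increments over one period of
$u$. They are continuous in $(\mu,\beta)$. Since $u-u_0=O(\mu)$,
\begin{align*}
\delta h&=\tfrac12u_0^{-3/2}\int_0^{2\pi}(u-u_0)
\Bigl(1-\frac{3(u-u_0)}{2u_0}+O(\mu^{-2})\Bigr)d\varphi\\
&=\pi u_0^{-3/2}\bigl(3/\beta-1+O(\mu^{-1})\bigr)\,.
\end{align*}
Hence there is $\mu_1$ such that, for $\mu\ge\mu_1$, we have
$\delta h>0$ at $\beta=2$ and $\delta h<0$ at $\beta=4$. Moreover
\[
\Lambda:=\delta\theta-\mu\,\frac{u_0+1}{u_0-\mu^2}\,\delta h
=-\frac{\mu(\mu^2+1)}{2(u_0-\mu^2)}
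\oint\frac{(u-u_0)^2\,ds}{(u-\mu^2)(u+1)}
\]
is negative and $O(\mu^{-2})$. For every large integer $m$ the
function $\Lambda+2\pi/m$ is thus negative at $\mu=\mu_1$ and positive
at some $\mu=\mu_2>\mu_1$, for all $\beta$. By the
Poincar\'e--Miranda theorem it has a common zero with $\delta h$ in
$[\mu_1,\mu_2]\times[2,4]$. There $\delta h=0$ and
$\delta\theta=-2\pi/m$, so $\gamma$ closes after $m$ periods.
\end{proof}

\subsection{The isothermic differential}
Isothermic coordinates need not exist at umbilics, and need not fit
together globally. For constrained Willmore surfaces both defects are
mild.

\begin{lemma}\label{lem:Phi}
Let $f:M\to S^n$ be isothermic, constrained Willmore and not totally
umbilic. On the universal cover $\tilde M$ there is a meromorphic
quadratic differential $\Phi=\phi\,d\zeta^2\not\equiv0$ such that
$\bar\phi\kappa$ is real in every coordinate $\zeta$. It is unique up
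to a real constant factor. In particular, deck transformations
multiply it by real constants.
\end{lemma}

\begin{proof}
The function $E=\<\kappa,\kappa\>/g$ is a quotient of analytic
functions. Its argument is harmonic exactly when
$g^4(EE_{\zeta\bar\zeta}-E_\zeta E_{\bar\zeta})=0$. This analytic
condition is independent of the coordinate and holds on an open set,
so it holds everywhere.

Given any point, choose a disc about it on which $\<\kappa,\kappa\>$
and $g$ are absolutely convergent power series in $\zeta$ and
$\bar\zeta$. Let $\zeta_0$ be a non-umbilic point of this disc. Near
$\zeta_0$ we have $E=\phi/\bar\phi$ with $\phi$ holomorphic and
non-zero. Treating $\zeta$ and $\bar\zeta$ as independent variables
gives
\[
\phi(\zeta)=\overline{\phi(\zeta_0)}\,E(\zeta,\bar\zeta_0)\,.
\]
The right side is meromorphic on the whole disc, and the identity
$\bar\phi\kappa=\phi\bar\kappa$ persists there. By \eqref{eq:change}
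this identity is invariant if $\phi$ transforms as a quadratic
differential. The quotient of two such differentials is meromorphic
and real, hence constant. So any one of them continues to $\tilde M$.
\end{proof}

\subsection{The theorems of Thomsen and Richter revisited}

\begin{theorem}\label{thm:compact}
Let $M$ be compact and let $f:M\to S^n$ be a constrained Willmore
immersion which is isothermic on some open set. Then one of the
following holds.
\begin{enumerate}
\item[(a)] $f$ lies in a $3$-sphere and has constant mean curvature in
a space form.
\item[(b)] $M$ is a torus, $f$ is full in a $4$-sphere, and up to a
M\"obius transformation $f$ covers the torus of revolution over a
closed non-planar elastic curve in $H^3$.
\end{enumerate}
Tori as in \textup{(b)} exist, and all of them are isothermic and
constrained Willmore.
\end{theorem}

\begin{proof}
The last statement was proved in Section~\ref{subsec:tori}. Assume
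that (a) fails, so in particular $f$ is not totally umbilic. Take
$\Phi$ as in Lemma~\ref{lem:Phi}, and a small disc in $\tilde M$ on
which $\Phi=dz^2$ and $f$ has one of the forms (II)--(V). The function
$q$ on this disc extends to the meromorphic function $Q/\Phi$ on
$\tilde M$.

\emph{Step 1: a meromorphic vector field.} If $Q/\Phi$ is not
constant, put
\[
X=i\,d(Q/\Phi)/\Phi\,,
\]
which is $iq_z\del_z$ on our disc. If $Q/\Phi$ is constant, then $f$
is of type (II) or (III) with $b=0$, and $r=2$ because (a) fails. Thus
$f$ lies in $S^4$, where its normal bundle is an oriented plane
bundle. By the transformation rule for $\kappa$,
\[
\Psi=\det(\kappa,D_{\bar\zeta}\kappa)\,d\zeta^3
\]
is a cubic differential on $M$; it is a square root of the sextic
differential used in \cite{Wan}, up to a constant. By
\eqref{eq:wronski} and analyticity it is holomorphic and not zero. On
our disc it equals $\frac12j\bar\omega\,dz^3$ in type (II) and
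$jz\,dz^3$ in type (III), where $j=\det(k,k')$. In this case put
\[
X=i\,\Psi/\Phi^2\,.
\]
In both cases $X\not\equiv0$ is a meromorphic vector field on
$\tilde M$ which deck transformations multiply by constants. On our
disc it is a real multiple of $i\bar\omega\del_z$ in type (II), and of
$iz\del_z$ in the other types.

\emph{Step 2: $X$ has no poles.} In any coordinate $\zeta$ write
$X=\chi\del_\zeta$, and define $\rho$ by \eqref{eq:rho} with
$E=\phi/\bar\phi$. Consider the equation
\begin{equation}\label{eq:killing}
\chi_{\zeta\zeta\zeta}
=4\rho\chi_\zeta+2\chi\rho_\zeta+2\bar\chi\rho_{\bar\zeta}\,.
\end{equation}
It says that the local flow of $X+\bar X$ preserves $\rho$, when
$\rho$ is transformed according to \eqref{eq:change}. Hence it does
not depend on the coordinate. It holds on our disc, by the formulas
for $\rho$ in (II)--(V). By analyticity it holds on the complement of
the zeros and poles of $\Phi$ and $X$, which is connected.

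Suppose that $\chi$ has a pole of order $m\ge1$ at $\zeta=0$. Since
$c$ and $Q$ are smooth and $|E|=1$, the function $\rho$ is bounded
near $0$ and its first derivatives are $O(|\zeta|^{-1})$. So the right
side of \eqref{eq:killing} is $O(|\zeta|^{-m-1})$. The left side has a
pole of order $m+3$, a contradiction.

\emph{Step 3: $M$ is a torus and $f$ is of type \textup{(II)}.} Now
$X$ is a non-zero holomorphic section of the tangent bundle of $M$
twisted by a flat line bundle. The number of its zeros is the Euler
characteristic of $M$, so the genus is at most one. On a sphere $Q=0$,
and then $\Psi\neq0$ is impossible. Thus $M=\C/\Gamma$ and $X$ has no
zeros.

In the flat coordinate $\zeta$ we have $Q=Q_0\,d\zeta^2$ and, in the
second case, $\Psi=\Psi_0\,d\zeta^3$, with constant coefficients. In
the two cases
\[
\chi=-iQ_0\phi_\zeta/\phi^3\qquad\text{and}\qquad\chi=i\Psi_0/\phi^2\,.
\]
Since $\chi$ has neither zeros nor poles, the same is true of $\phi$.
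Then $\phi_\zeta/\phi$ is holomorphic and doubly periodic, hence equal
to a constant $2\alpha$. If $\alpha\neq0$, then
$z_\zeta=\alpha(z-z_0)$ on our disc, for some $z_0$. So $Q/dz^2$ in
the first case, and $\Psi/dz^3$ in the second, is a non-zero multiple
of a negative power of $z-z_0$. But both are polynomials in $z$.
Therefore $\alpha=0$ and $z$ is an affine coordinate on $\C$. It
follows that $q$ is constant, so we are in the second case, and that
$\Psi/dz^3$ is constant. Thus $f$ is of type (II) with $b=0$ and
$r=2$, on all of $\C$.

\emph{Step 4: $f$ is a surface of revolution.} In the coordinate
$w=\omega z=s+it$ the Hopf differential is $\bar\omega^2k(s)$ and the
Schwarzian depends only on $s$. So for a parallel normal frame the
coefficients of \eqref{eq:frame} do not depend on $t$. Translation in
$t$ therefore acts on the whole frame by a one-parameter group
$\exp(tB)$ of Lorentz transformations. The lift $\psi$ is
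$\Gamma$-periodic, and we put
\[
v=\int_M\psi\,ds\,dt\,.
\]
Then $Bv=\int_M\psi_t\,ds\,dt=0$, so the inner products of $v$ with
the frame vectors depend only on $s$. The function
$\sigma(s)=\<\psi,v\>$ is negative, because forward null vectors which
are not proportional have negative inner product. Pairing the equation
for $\xi$ in \eqref{eq:frame} with $v$ gives, for real parallel $\xi$,
\[
\tfrac12\<\xi,v\>'=\bar\omega^2\<\xi,\sigma k'-\sigma'k\>\,.
\]
As $k$ and $k'$ are independent, the right side is not zero for some
$\xi$. Hence $\omega^2$ is real. So $w$ is itself isothermic, and we
may assume $\omega=1$.

Now $c=2\Re q_0-\frac12a+4g$ is real. With all derivatives taken in
$\R^{5,1}$, equations \eqref{eq:frame} give
\[
\psi_{st}=0\,,\quad\psi_{tt}=(c-2g)\psi+\hat\psi-2\kappa\,,\quad
\hat\psi_t=(c-2g)\psi_t\,,\quad\kappa_t=2g\psi_t\,.
\]
Therefore $\psi_{ttt}=(2c-8g)\psi_t$, where $2c-8g$ is constant. This
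constant is negative, because $\psi$ is bounded and $\psi_t\neq0$.
After scaling $z$ it is $-1$, and
\[
\psi=\gamma(s)+v_1\cos t+v_2\sin t\,.
\]
From $|d\psi|^2=|dz|^2$ and $\<\psi,\psi\>=0$ we see that $v_1,v_2$
are orthonormal and that $\gamma$ is a unit speed curve in the
hyperbolic space orthogonal to them. This is \eqref{eq:rev}. Since
$K=4k$, the curve is elastic and non-planar. It is closed because
$\Gamma$ contains a vector with non-zero real part.
\end{proof}

For $n=3$ only (a) can occur, which extends Richter's theorem to every
genus. If $f$ is Willmore, then (b) is excluded by
Lemma~\ref{lem:closed}, and Section~\ref{subsec:cmc} applies with
$H=0$. This gives:

\begin{corollary}
A compact isothermic Willmore surface in $S^n$ lies in a $3$-sphere
and is minimal in a space form.
\end{corollary}

If $f$ has two different multipliers $Q_1$ and $Q_2$, then by
\eqref{eq:EL} any coordinate with $dz^2=i(Q_1-Q_2)$ is isothermic;
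compare \cite{Boh}. So the multiplier of a compact constrained
Willmore surface is unique, except for the surfaces in
Theorem~\ref{thm:compact}.

\section{Flat normal bundles in higher codimension}

Every surface in $S^3$ has flat normal bundle, so flatness is in
general much weaker than the isothermic condition. For constrained
Willmore surfaces the difference disappears from codimension three on.

\begin{theorem}\label{thm:flat}
Let $f:M\to S^n$ be a constrained Willmore surface with flat normal
bundle which does not lie in a $4$-sphere. Then $f$ is isothermic and
of type \textup{(V)}. In particular, $f$ is full in a $5$-sphere, $f$
is not Willmore, and $M$ is not compact.
\end{theorem}

We first prove a lemma on plane curves. Fix a disc in $\C$. The
holomorphic and anti-holomorphic functions on it generate a ring of
real analytic functions. Let $\F$ be its field of fractions. It is
closed under conjugation and differentiation.

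\begin{lemma}\label{lem:square}
Let $\Theta$ be a holomorphic map from the disc to $\C^3$, and put
$\Xi=\Theta\times\Theta_z$. Suppose that $A=\<\Theta,\bar\Xi\>$ has no
zeros and that $A\bar A$ is a square in $\F$. Then $\arg A$ is
harmonic.
\end{lemma}

\begin{proof}
The map $[\Theta]$ is a non-constant curve in $\C\P^2$ with tangent
lines $[\Xi]$. Let $C$ be its Zariski closure and $\bar C$ the
conjugate variety. If $C$ is a line, then $\Xi=h\,\Xi_0$ with $h$
holomorphic and $\Xi_0$ constant, and $A=\bar h\<\Theta,\bar\Xi_0\>$.
If $C=\bar C$ is a conic, given by a real symmetric matrix $S$, then
$\Xi=h\,S\Theta$, and $A$ is $\bar h$ times the real function
$\<\Theta,S\bar\Theta\>$. In both cases $\arg A$ is harmonic. We show
that there is no other case.

Choose holomorphic functions $h_1,\dots,h_m$ such that a square root
of $A\bar A$ is a rational expression in them and their conjugates.
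Let $Y\subset\C^{6+m}$ be the Zariski closure of the image of
$\mathbf h=(\Theta,\Xi,h_1,\dots,h_m)$. It is irreducible. A
polynomial which vanishes at all points
$(\mathbf h(z),\overline{\mathbf h(z)})$ also vanishes at all points
$(\mathbf h(z),\overline{\mathbf h(z')})$, and so on $Y\times\bar Y$.
Denote the coordinates on $\bar Y$ by a star. Then
\[
A=\<\Theta,\Xi^*\>\qquad\text{and}\qquad A^*=\<\Theta^*,\Xi\>
\]
are regular functions on $Y\times\bar Y$, and $AA^*$ is the square of
a rational function.

We replace $Y$ by a smooth Zariski open subset on which the point
$x=[\Theta]$ and the line $l=[\Xi]$ are defined, and on which $x$ and
$l$ are submersions onto smooth open subsets of the closures of their
images. We have $x\in l$ and $x^*\in l^*$ identically. Moreover $A=0$
means $x\in l^*$, and $A^*=0$ means $x^*\in l$. It suffices to find a
point of $Y\times\bar Y$ at which
\begin{equation}\label{eq:point}
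A=0\,,\qquad dA\neq0\,,\qquad x\ne x^*\,,\qquad l\neq l^*\,.
\end{equation}
Indeed, $A^*\neq0$ at such a point, since two distinct lines do not
share two points. Then $AA^*$ vanishes to first order along a
hypersurface and is not a square.

Suppose that $C=\C\P^2$. Then $[\Xi]$ is Zariski dense in the dual
plane, since otherwise $[\Theta]=[\Xi\times\Xi_z]$ would lie in the
dual of an algebraic curve. So $(x,l^*)$ is a submersion onto a
product of dense open sets. This product meets the incidence
hypersurface, which is smooth, irreducible and projects onto both
factors. Hence $A=0$ is a non-empty hypersurface on which $dA\ne0$.
The sets $x=x^*$ and $l=l^*$ have codimension two, so
\eqref{eq:point} holds at its generic point.

Suppose that $C$ is a curve of degree at least two, and of degree at
least three if $C=\bar C$. Then $l$ is the tangent of $C$ at $x$, and
$l^*$ is the tangent of $\bar C$ at $x^*$. We use the biduality
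theorem \cite{Har}: a complex plane curve is the dual of its dual, and
its generic tangent is neither a flex nor a bitangent. If
$C\neq\bar C$, the dual curves differ, so a generic $l^*$ meets $C$
transversally. If $C=\bar C$, a generic $l^*$ meets $C$ transversally
in $\deg C-2\ge1$ points other than $x^*$. A generic $l^*$ also avoids
any given finite set. In either case we find a transversal
intersection point $x\neq x^*$ in the image of $Y$. Transversality
gives $l\ne l^*$ and $dA\neq0$, so \eqref{eq:point} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We work on a disc without umbilics, in the notation of
Section~\ref{subsec:flat}. By assumption $r\ge3$. Put
$\mathbf k=(\kappa_1,\kappa_2,\kappa_3)$. By \eqref{eq:wronski},
\[
\Theta=\mathbf k\times\mathbf k_{\bar z}
\]
is holomorphic and not zero. Since $\mathbf k=E\bar{\mathbf k}$, the
vector $\mathbf k$ is orthogonal to both $\Theta$ and $\bar\Theta$. If
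these were everywhere dependent, then $[\Theta]$ would be real and so
constant. This would give a real linear relation between
$\kappa_1,\kappa_2,\kappa_3$. On a smaller disc we therefore have
\[
\mathbf k=\lambda\,\Theta\times\bar\Theta
\]
for an analytic function $\lambda$ without zeros. Inserting this into
the definition of $\Theta$ gives $\lambda^2A=1$, with $A$ as in
Lemma~\ref{lem:square}. Also $E=-\lambda/\bar\lambda$, so that
\begin{equation}\label{eq:E2}
E^2=\bar A/A\,.
\end{equation}

We claim that $E\in\F$. The identity
$p_{12}\kappa_i=p_{1i}\kappa_2-p_{2i}\kappa_1$ shows that all
components of $\kappa/\lambda$ lie in $\F$. So do $\lambda^2$, $E^2$
and the logarithmic derivatives of $\lambda$ and $E$. Hence
\[
\rho=(\bar\kappa_1)_{zz}/\bar\kappa_1\in\F\,,\qquad
g=E\<\bar\kappa,\bar\kappa\>\in E\F\,.
\]
In the second equation of \eqref{eq:flat} the left side now lies in
$\F$ and the right side in $E\F$. This proves the claim unless
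$\rho_{\bar z}=0$. In that case the first equation of \eqref{eq:flat}
shows that $\bar\kappa_1$ is a combination, with anti-holomorphic
coefficients, of two holomorphic solutions of $y_{zz}=\rho y$. Then
again $E=\kappa_1/\bar\kappa_1\in\F$.

Thus $A\bar A=(AE)^2$ is a square in $\F$. By Lemma~\ref{lem:square}
and \eqref{eq:E2}, $\arg E$ is harmonic, so $f$ is isothermic. The
only entry of Theorem~\ref{thm:local} with $r\ge3$ is (V). There
$\Re q$ is not constant, so $f$ is not Willmore. By
Theorem~\ref{thm:compact}, $M$ is not compact.
\end{proof}

The resulting bound $S^4$ for Willmore surfaces with flat normal
bundle is attained by the surfaces of types (II) and (III) with $q=0$
and $r=2$. We have not classified the constrained Willmore surfaces in
$S^4$ which have flat normal bundle without being isothermic.

\end{document}
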